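\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\vb}{\mathrm b}
\newcommand{\vw}{\mathrm w}
\newcommand{\vv}{\mathrm v}
\newcommand{\dv}{\operatorname{div}}
\tikzset{bvert/.style={draw,circle,fill=black,minimum size=5pt,inner sep=0pt},
wvert/.style={draw,circle,fill=white,minimum size=5pt,inner sep=0pt}}

\begin{document}

\title[The spectral correspondence for the Ising model]{A short proof of the spectral correspondence for the Ising model}
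\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of George's theorem that Ising models in a torus correspond to centrally symmetric Harnack curves with a standard divisor in the Prym variety. The local moves, the cluster coordinates and the theorem of Fock used in the original proof are replaced by the matrix identity $U^{-1}+L^{-1}=U^{-1}(U+L)L^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph in the torus $\T$ whose faces are disks. An \emph{Ising model} on $G$ is a choice of coupling constants $J:E(G)\to\R_{>0}$. A \emph{dimer model} on a bipartite graph in $\T$ is a gauge class $[\wt]$ of positive edge weights.

The two are related by a construction from \cite{FW,Dub,BdT}. Draw a small \emph{square} around the midpoint of each edge of $G$. At each corner of each face of $G$, join the nearest vertices of the two adjacent squares by a \emph{long edge}. The result is a trivalent bipartite graph $G^\square$, in which every vertex lies on exactly one square and one long edge (Figure~\ref{fig:square}(a)). The weight $\wt_J$ on $G^\square$ equals
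\[
c_e:=\tanh(2J_e)\qquad\text{and}\qquad s_e:=\operatorname{sech}(2J_e)
\]
on the sides of the square of $e$ that are parallel to $e$ and that cross $e$, respectively. It equals $1$ on the long edges. Note that $c_e^2+s_e^2=1$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\begin{scope}
\draw[gray,dashed] (-3,0)--(3,0);
\fill[gray] (-3,0) circle (2pt) (3,0) circle (2pt);
\node[gray] at (0,0.25) {$e$};
\draw (-1,1)--(1,1)--(1,-1)--(-1,-1)--cycle;
\draw (-1,1)--(-2,2) (1,1)--(2,2) (1,-1)--(2,-2) (-1,-1)--(-2,-2);
\node[bvert] at (-1,1) {}; \node[bvert] at (1,-1) {};
\node[wvert] at (1,1) {}; \node[wvert] at (-1,-1) {};
\node at (0,1.3) {$c_e$}; \node at (0,-1.35) {$c_e$};
\node at (-1.35,0.4) {$s_e$}; \node at (1.4,0.4) {$s_e$};
\node at (0,-2.6) {(a)};
\end{scope}
\begin{scope}[shift={(8,0)}]
\draw (-1,1)--(1,1)--(1,-1)--(-1,-1)--cycle;
\draw (-1,1)--(-2,2) (1,1)--(2,2) (1,-1)--(2,-2) (-1,-1)--(-2,-2);
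\node[bvert] at (-1,1) {}; \node[bvert] at (1,-1) {};
\node[wvert] at (1,1) {}; \node[wvert] at (-1,-1) {};
\draw[red,->,thick,rounded corners=4] (-2.1,1.85)--(-1.2,0.95)--(-1.2,-1.2)--(0.95,-1.2)--(1.85,-2.1);
\draw[blue,->,thick,rounded corners=4] (2.1,-1.85)--(1.2,-0.95)--(1.2,1.2)--(-0.95,1.2)--(-1.85,2.1);
\node[red] at (-1.6,0) {$\alpha$}; \node[blue] at (1.6,0) {$\overline\alpha$};
\node at (0,-2.6) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The square of an edge $e$ with its four long edges and (b) a pair of opposite zig-zag paths passing through it.}\label{fig:square}
\end{figure}

The spectral transform of Kenyon and Okounkov \cite{KO} encodes a dimer model and a Kasteleyn sign by a Harnack curve, a standard divisor and a labeling of the points at infinity. George determined which of these triples come from Ising models. Let $\sigma(z,w):=(z^{-1},w^{-1})$.

\begin{theorem}[George {\cite[Theorems 1.2 and 6.1]{Geo}}]\label{thm:intro}
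If $G$ is minimal, the spectral transform of $G^\square$ induces a bijection between Data A and Data B below.
\begin{enumerate}
\item[\textbf{Data A.}]
\begin{enumerate}
\item Coupling constants $J$ on $G$.
\item A Kasteleyn sign $[\kappa]$ on $G^\square$.
\end{enumerate}
\item[\textbf{Data B.}]
\begin{enumerate}
\item A Harnack curve $C=\sigma(C)$ with the Newton polygon of $G$.
\item A standard divisor in the Prym variety of $(C,\sigma)$, that is, one satisfying \eqref{eq:prym}.
\item A labeling of the points at infinity by zig-zag paths under which $\sigma$ corresponds to reversing paths.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite{Geo} compares two ways of passing to the graph with opposite colors: recoloring, and performing a square move at every square. A computation in cluster coordinates shows that they agree exactly on Ising weights, and Fock's theorem \cite{Fock} on local moves carries this over to spectral data.

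We keep George's plan of detecting Ising weights as the fixed points of an involution, but we never change the graph or the Kasteleyn sign. After a gauge transformation, \emph{every} dimer model on $G^\square$ has Ising weights on its squares. Its Kasteleyn matrix is then $U+L$, where $U$ is orthogonal and $L$ is the monomial matrix of the long edges. The involution inverts the weights of the long edges. Its fixed points are immediate, and its action on spectral data is read off from
\[
U^{-1}+L^{-1}=U^{-1}(U+L)L^{-1}.
\]
The whole argument is in Sections~\ref{sec:invert} and~\ref{sec:ising}. It uses only general facts about the dimer spectral transform, all of which are also used in \cite{Geo}. We collect them in Section~\ref{sec:dimer}, adding proofs of two of them so that singular curves are explicitly covered.

Several ingredients have earlier sources. The involution turns out to be George's in a convenient gauge, and we recover his characterization of Ising weights in Remark~\ref{rem:move}. Orthogonal $2\times2$ blocks are a familiar feature of the planar Ising model; they appear in its network formulation \cite{MC} and in its relation to the orthogonal Grassmannian \cite{GP}. The central symmetry of Ising spectral curves goes back at least to \cite{Dub}. More recently, de Tili\`ere and Rey \cite{dTR} used Fock's weights to classify Ising models with real coupling constants in genus one.

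\section{Background on the Ising model}\label{sec:isingbg}

We follow the conventions of \cite{Geo}. The \emph{zig-zag paths} of $G$ are the oriented closed paths whose turns are alternately as far left and as far right as possible. The graph $G$ is \emph{minimal} if their lifts to the plane neither close up nor intersect themselves, and two lifts that are not reverses of each other have at most one edge in common. We assume this throughout.

In a bipartite graph, zig-zag paths are required to turn right at black vertices and left at white ones, so that each edge lies on two of them. In $G^\square$, a zig-zag path enters a square by a long edge, runs along two sides and leaves from the opposite vertex. It thus follows a zig-zag path of $G$. The paths come in pairs $\alpha,\overline\alpha$ with the following properties (Figure~\ref{fig:square}(b)).
\begin{enumerate}
\item[(Z1)] The paths $\alpha$ and $\overline\alpha$ use the same long edges, in opposite directions. Their classes in $H_1(\T,\Z)=\Z^2$ satisfy $[\overline\alpha]=-[\alpha]$.
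\item[(Z2)] The half-turn of a square, which preserves the colors of its vertices, takes each passage of $\alpha$ through that square to a passage of $\overline\alpha$.
\end{enumerate}

\section{Background on the dimer model}\label{sec:dimer}

\subsection{Dimer models in $\T$}

Let $\Gamma$ be a bipartite graph in $\T$ whose faces are disks. For positive edge weights $\wt$ and an oriented cycle $\gamma$, let $X_\gamma$ be the \emph{alternating product} of $\wt$ along $\gamma$: an edge $e$ contributes $\wt(e)$ if it is traversed from black to white and $\wt(e)^{-1}$ otherwise. A \emph{gauge transformation} multiplies the weights of all edges at each vertex by a positive number depending on that vertex. Two weights are gauge equivalent if and only if all their $X_\gamma$ agree.

The graph $\Gamma$ is \emph{minimal} if lifts of zig-zag paths neither close up nor intersect themselves, and no two lifts pass through two common edges in the same order. Since $G$ is minimal, so is $G^\square$. For minimal $\Gamma$, the classes $[\alpha]$ of the zig-zag paths are the primitive counterclockwise boundary vectors of a convex lattice polygon $N$, the \emph{Newton polygon}. We write $Z_S$ for the set of paths belonging to a side $S$. For $G^\square$ we have $N=-N$ up to translation, by (Z1).

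\subsection{The spectral transform}

A \emph{Kasteleyn sign} is a function $\kappa:E(\Gamma)\to\{\pm1\}$ whose product around each $2k$-gonal face is $(-1)^{k+1}$; its class $[\kappa]$ is taken modulo sign changes at vertices. Choose monomials $\phi(e)$ in $z,w$ whose alternating product along any cycle of class $(i,j)$ is $z^iw^j$. The \emph{Kasteleyn matrix} has rows indexed by white vertices, columns indexed by black vertices, and entries
\[
K(z,w)_{\vw\vb}:=\sum_{e=\{\vb,\vw\}}\wt(e)\kappa(e)\phi(e).
\]
Let $P:=\det K$, and let $Q$ be the adjugate of $K$, so that $KQ=QK=P\cdot I$. The rows of $Q$ are indexed by black vertices and its columns by white vertices.

Let $C^\circ:=\{P=0\}\subset(\C^\times)^2$. The \emph{spectral curve} $C$ is its closure in the toric surface of $N$, which has one line at infinity $\ell_S$ for each side $S$. Let $\Sigma$ be the normalization of $C$ and $g$ its genus. As in \cite{Geo}, divisors and linear equivalence $\sim$ are always taken on $\Sigma$. The next theorem lists the facts needed to define the spectral transform.

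\begin{theorem}[\cite{KOS,KO,MR,GK,GGK}]\label{thm:direct}
Let $\Gamma$ be minimal and $\wt$ positive.
\begin{enumerate}
\item The Newton polygon of $P$ is a translate of $N$. If $S$ is a side with primitive counterclockwise vector $(i,j)$, the terms of $P$ along $S$ add up to a nonzero multiple of a monomial times
\[
\prod_{\alpha\in Z_S}(1\pm X_\alpha z^iw^j),
\]
where the sign depends only on $S$ and $[\kappa]$.
\item $C$ is a Harnack curve. In particular, $P$ is irreducible and the only singularities of $C$ are isolated real nodes in $C^\circ$. The real locus of $\Sigma$ consists of an \emph{outer oval}, which contains all points at infinity, and $g$ \emph{interior ovals}.
\item For each vertex $\vv$, the row or column of $Q$ indexed by $\vv$ vanishes on $C^\circ$ exactly at the nodes and at one point of each interior oval.
\end{enumerate}
\end{theorem}

A divisor consisting of one point on each interior oval is called \emph{standard}. Part (3) gives a standard divisor $D_\vv$ for each vertex $\vv$. By part (1), for $\alpha\in Z_S$ of class $(i,j)$ there is a unique point
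\begin{equation}\label{eq:nu}
\nu(\alpha)\in C\cap\ell_S\quad\text{at which}\quad |z^iw^j|=X_\alpha^{-1}.
\end{equation}
This map $\nu$ is a \emph{labeling}, meaning that $\sum_{\alpha\in Z_S}\nu(\alpha)$ is the intersection of $C$ with $\ell_S$, counted with multiplicity. Changing $\phi$, or the representatives of $[\wt]$ and $[\kappa]$, rescales the rows and columns of $K$ by nonzero multiples of monomials. It does not affect $C$, $D_\vv$ or $\nu$.

\begin{theorem}[{\cite[Theorem 3]{KO}; see \cite{GK,Fock,BCdT} for general minimal graphs}]\label{thm:KO}
Fix a white vertex $\vw$ of a minimal graph $\Gamma$. The \emph{spectral transform}
\[
([\wt],[\kappa])\mapsto(C,D_\vw,\nu)
\]
is a bijection onto the set of triples consisting of a Harnack curve with Newton polygon $N$, a standard divisor and a labeling.
\end{theorem}

\subsection{Divisors of adjacent vertices}

Both parts of the next lemma are known. See \cite[Corollary 6.2]{GGK} or \cite[Lemma 32]{BCdT} for the first, and \cite[Section 2.2]{KO} for the second. We include a proof that allows nodes and coinciding points at infinity. Let $K_\Sigma$ be the canonical class.

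\begin{lemma}\label{lem:div}\leavevmode
\begin{enumerate}
\item If $\alpha,\beta$ are the zig-zag paths through an edge $e=\{\vb,\vw\}$, then
\[
D_\vb+D_\vw\sim K_\Sigma+\nu(\alpha)+\nu(\beta).
\]
\item Linearly equivalent standard divisors are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let a dot denote $\partial/\partial\log\wt(e)$, so that $\dot P=\wt(e)\kappa(e)\phi(e)Q_{\vb\vw}$. Consider the meromorphic form on $\Sigma$ given by
\[
\Omega_e:=\dot P\,\frac{dz}{zw\,\partial_wP}.
\]
At a smooth point of $C^\circ$, the form $dz/\partial_wP$ is holomorphic, and $Q$ has rank one because $dP=\operatorname{tr}(Q\,dK)\neq0$. Locally on the curve we can therefore write $Q=uv^T$ with nowhere vanishing holomorphic vectors $u,v$. The entry $u_\vb$ vanishes just at the points of $D_\vb$, and $v_\vw$ just at those of $D_\vw$. Hence $\Omega_e\neq0$, and $\dv\Omega_e\geq D_\vb+D_\vw$ on the smooth part of $C^\circ$. On each branch of a node, $dz/\partial_wP$ has a simple pole and $Q$ vanishes, so $\Omega_e$ is holomorphic there.

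Now let $\xi\in C\cap\ell_S$ be the image under $\nu$ of exactly $m$ paths. Take monomial coordinates $x=z^iw^j$ and $y$ with $\ell_S=\{y=0\}$. Then $P$ is a monomial times some $F\in\R[x^{\pm1},y]$, where $F(x,0)$ is a nonzero multiple of $\prod_{\gamma\in Z_S}(1\pm X_\gamma x)$, and
\[
\Omega_e=\pm\frac{\dot F}{y}\cdot\frac{dx}{x\,\partial_yF}.
\]
The last factor is holomorphic at the smooth point $\xi$, and $y$ vanishes there to order $m$. We have $\dot F=\dot F(x,0)+O(y)$. By the product rule, $\dot F(x,0)$ is divisible by $(x-x(\xi))^{m-1}$, and even by $(x-x(\xi))^m$ unless one of the $m$ paths contains $e$. So the poles of $\Omega_e$ are simple and can occur only at $\nu(\alpha)$ and $\nu(\beta)$. Altogether,
\begin{equation}\label{eq:omega}
\dv\Omega_e\geq D_\vb+D_\vw-\nu(\alpha)-\nu(\beta).
\end{equation}
Both sides have degree $2g-2$, so they are equal.

(2) Suppose that $\dv f$ is the difference of two distinct standard divisors. Scale $f$ to equal $1$ at a point of the outer oval; then $f$ is real. It has $d\geq1$ poles, all simple and on distinct interior ovals, and it takes every real value on each of these ovals. Thus a function of degree $d$ takes the value $1$ at least $d+1$ times, which is impossible.
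\end{proof}

\begin{remark}\label{rem:inj}
In Theorem~\ref{thm:main} we use Theorem~\ref{thm:KO} only through its injectivity for $G^\square$ and fixed $\kappa$. This too follows from the lemma, by a reconstruction in the spirit of \cite{Fock,GGK}.

Indeed, since the graph is connected, $(C,D_\vw,\nu)$ determines every $D_\vv$ by Lemma~\ref{lem:div}. It therefore determines every $\Omega_e$ up to a constant, by the equality in \eqref{eq:omega}. The three forms at a vertex add up to zero because $KQ=QK=0$ on $C$. The two of them that belong to sides of a square have different polar divisors, because $\nu(\alpha)\neq\nu(\overline\alpha)$, so they are linearly independent. Hence the constants agree at each vertex, and the $\Omega_e$ are determined up to one common factor. Finally, as $Q$ has rank one, the alternating product of the $\Omega_e$ along a cycle $\gamma$ of class $(i,j)$ is $\pm X_\gamma z^iw^j$. This determines $X_\gamma$.
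\end{remark}

\section{Inverting the long edges}\label{sec:invert}

For a positive function $\lambda$ on the long edges of $G^\square$, let $\wt_{J,\lambda}$ be the weight equal to $\wt_J$ on the squares and to $\lambda$ on the long edges. Thus $\wt_J=\wt_{J,1}$.

\begin{lemma}\label{lem:normal}
Every dimer model on $G^\square$ has the form $[\wt_{J,\lambda}]$, and it determines $J$. It comes from an Ising model if and only if $[\wt_{J,\lambda}]=[\wt_{J,1/\lambda}]$.
\end{lemma}

\begin{proof}
The alternating product of $\wt_{J,\lambda}$ around the square of $e$, suitably oriented, is $c_e^2/s_e^2=\sinh^2(2J_e)$. This takes each positive value exactly once. So for any $\wt$ there is a unique $J$ such that $\wt$ and $\wt_J$ are gauge equivalent on each square separately. The squares are disjoint, so a single gauge transformation makes $\wt$ equal to $\wt_J$ on all of them. Let $\lambda$ be the resulting weights of the long edges.

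For a cycle $\gamma$, let $\lambda(\gamma)>0$ be the contribution of the long edges to $X_\gamma$. Then $[\wt_{J,\lambda}]=[\wt_J]$ means that $\lambda(\gamma)=1$ for all $\gamma$, while $[\wt_{J,\lambda}]=[\wt_{J,1/\lambda}]$ means that $\lambda(\gamma)=\lambda(\gamma)^{-1}$ for all $\gamma$. These conditions are equivalent.
\end{proof}

Fix a Kasteleyn sign $\kappa$. Unprimed symbols will refer to $(\wt_{J,\lambda},\kappa)$ and primed ones to $(\wt_{J,1/\lambda},\kappa)$. Since $N$ is centrally symmetric, $\sigma$ extends to the toric surface and exchanges $\ell_S$ with the line $\ell_{-S}$ of the opposite side.

\begin{proposition}\label{prop:invert}
For every long edge $\{\vb,\vw\}$ and every zig-zag path $\alpha$,
\[
C'=\sigma(C),\qquad D'_\vw=\sigma(D_\vb),\qquad \nu'(\overline\alpha)=\sigma(\nu(\alpha)).
\]
\end{proposition}

\begin{proof}
The squares bound disjoint disks, so we may choose $\phi=1$ on their sides. For $p=(z,w)$, write
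\[
K(p)=U+L(p),
\]
where $U$ collects the sides of the squares and $L(p)$ collects the long edges. The matrix $U$ is a direct sum of blocks
\[
\begin{pmatrix}\pm c_e&\pm s_e\\ \pm s_e&\pm c_e\end{pmatrix},
\]
each with an odd number of minus signs by the Kasteleyn condition. Hence $U^T=U^{-1}$. The matrix $L(p)$ has one nonzero entry in each row and column, and replacing $(\lambda,p)$ by $(1/\lambda,\sigma(p))$ inverts each of these entries. Hence $L'(\sigma(p))^T=L(p)^{-1}$. Since $U'=U$, we obtain
\begin{equation}\label{eq:key}
K'(\sigma(p))^T=U^{-1}+L(p)^{-1}=U^{-1}K(p)L(p)^{-1}.
\end{equation}
Take determinants and adjugates. With $\rho(p):=(\det U\det L(p))^{-1}$, which vanishes nowhere on $(\C^\times)^2$, we get
\[
P'(\sigma(p))=\rho(p)P(p),\qquad Q'(\sigma(p))^T=\rho(p)L(p)Q(p)U.
\]
The first equation gives $C'=\sigma(C)$. The only nonzero entry in the $\vw$-row of $L(p)$ is in the $\vb$-column, and $U$ is invertible. So by the second equation, the $\vw$-column of $Q'(\sigma(p))$ vanishes exactly when the $\vb$-row of $Q(p)$ does. This gives $D'_\vw=\sigma(D_\vb)$.

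Finally, $X'_{\overline\alpha}=X_\alpha$. Indeed, the squares contribute equally to the two sides by (Z2), since opposite sides of a square have equal weights. The long edges contribute equally by (Z1), since they are both reversed and inverted. If $\alpha\in Z_S$ has class $(i,j)$, then $\sigma(\nu(\alpha))$ is therefore a point of $C'\cap\ell_{-S}$ at which $|z^{-i}w^{-j}|=(X'_{\overline\alpha})^{-1}$. By \eqref{eq:nu}, this point is $\nu'(\overline\alpha)$.
\end{proof}

\begin{example}
For the square lattice with one vertex, the Kasteleyn matrix of $\wt_J$ computed in \cite[Section 3.5]{Geo} splits as
\[
U+L=\begin{pmatrix}c_2&s_2&0&0\\ s_2&-c_2&0&0\\ 0&0&-s_1&c_1\\ 0&0&c_1&s_1\end{pmatrix}
+\begin{pmatrix}0&0&0&z/w\\ 0&0&1&0\\ 0&w&0&0\\ 1/z&0&0&0\end{pmatrix}.
\]
Here $\lambda=1$ and $\rho=1$, so \eqref{eq:key} gives $P\circ\sigma=P$. This agrees with the direct computation $P=2-c_1s_2(z+z^{-1})-c_2s_1(w+w^{-1})$.
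\end{example}

\section{Ising spectral data}\label{sec:ising}

We can now prove the precise form of Theorem~\ref{thm:intro}.

\begin{theorem}[{\cite[Theorem 6.1]{Geo}}]\label{thm:main}
Let $G$ be minimal, let $\{\vb,\vw\}$ be a long edge of $G^\square$, and let $\alpha,\overline\alpha$ be the zig-zag paths through it. Let $(C,D_\vw,\nu)$ be the spectral transform of a dimer model $[\wt]$ on $G^\square$ with any Kasteleyn sign. Then $[\wt]$ comes from an Ising model if and only if the following conditions hold.
\begin{enumerate}
\item $\sigma(C)=C$.
\item On the normalization $\Sigma$ of $C$,
\begin{equation}\label{eq:prym}
D_\vw+\sigma(D_\vw)\sim K_\Sigma+\nu(\alpha)+\nu(\overline\alpha).
\end{equation}
\item $\nu(\overline\beta)=\sigma(\nu(\beta))$ for every zig-zag path $\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $[\wt]=[\wt_{J,\lambda}]$. Then
\begin{align*}
&[\wt]\text{ comes from an Ising model}\\
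&\quad\Longleftrightarrow\ [\wt_{J,1/\lambda}]=[\wt_{J,\lambda}]&&\text{(Lemma~\ref{lem:normal})}\\
&\quad\Longleftrightarrow\ (C',D'_\vw,\nu')=(C,D_\vw,\nu)&&\text{(Theorem~\ref{thm:KO} or Remark~\ref{rem:inj})}\\
&\quad\Longleftrightarrow\ \text{(1), (3) and }\sigma(D_\vw)=D_\vb&&\text{(Proposition~\ref{prop:invert}).}
\end{align*}
Assume (1). Then $\sigma$ acts on $\Sigma$, commutes with complex conjugation and preserves the set of points at infinity. It therefore permutes the interior ovals, so $\sigma(D_\vw)$ is standard. By Lemma~\ref{lem:div}(2), the equation $\sigma(D_\vw)=D_\vb$ is equivalent to $\sigma(D_\vw)\sim D_\vb$. By Lemma~\ref{lem:div}(1), this is \eqref{eq:prym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The map $J\mapsto[\wt_J]$ is injective by Lemma~\ref{lem:normal}, so Data A is a subset of the domain of the bijection in Theorem~\ref{thm:KO}. By Theorem~\ref{thm:main}, its image is Data B.
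\end{proof}

\begin{remark}\label{rem:move}
Lemma~\ref{lem:normal} also gives the other result of \cite{Geo}, which characterizes Ising weights by square moves. Consider a square whose sides have weights $a_1,\dots,a_4$ in cyclic order, and whose black vertices carry long edges of weight $1$. The square move exchanges the colors on the square and gives each side the old weight of the opposite side divided by $a_1a_3+a_2a_4$. The new long edges have weight $1$. Let $\mu$ be the composition of the moves at all squares, and let a bar denote recoloring with the weights unchanged.

Start from $\wt_{J,\lambda}$, and let $\lambda_1,\lambda_2$ be the weights of the long edges at the two black vertices of the square of $e$. After these are gauged to $1$, the sides at the $k$th black vertex have weights $c_e/\lambda_k$ and $s_e/\lambda_k$, and $a_1a_3+a_2a_4=1/(\lambda_1\lambda_2)$. The move changes these two weights to $\lambda_kc_e$ and $\lambda_ks_e$. Gauging them back to $c_e$ and $s_e$ puts the weight $1/\lambda_k$ on the long edge. Thus
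\[
\mu([\wt_{J,\lambda}])=[\overline{\wt_{J,1/\lambda}}].
\]
So $[\wt]$ comes from an Ising model if and only if $\mu([\wt])=[\overline{\wt}]$, which is \cite[Theorem 1.1]{Geo}.
\end{remark}

\end{document}
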